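\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Ther}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}

\begin{document}

\title{The Exact Clustering Exponent of\\ Greedy Two-way Linear Probing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textsc{Abstract.} In greedy $d$-way linear probing, a key follows $d$ linear probe
sequences in alternation and takes the first empty cell. For every $d\ge2$, we prove that the
expected insertion time in a table of size $n$ and load factor $1-\eps$ is
$\Theta(\min\{n,\eps^{-\gamma_d}\})$, uniformly in $n$ and $\eps$. The exponent $\gamma_d$ is the
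critical parameter of an explicit integral equation. We also obtain an asymptotic equivalent, a
limit law, the order of the largest cluster, and the threshold for a giant cluster. We show that
$5/4<\gamma_2<10/7$. This answers a question of Azarmehr, Bender, Kuszmaul and Silver, and
disproves their conjecture that the exponent exceeds $3/2$. Moreover, $\gamma_d>1$ for every $d$,
and $\gamma_d-1\sim e^{-\gamma_{\rm E}}/d$, where $\gamma_{\rm E}$ is Euler's constant. Thus no
fixed number of greedy choices removes primary clustering.

\bigskip
\noindent \textsc{Categories and Subject Descriptors:} E.2 (hash tables); F.2.2 (searching)

\bigskip
\noindent \textsc{Keywords and Phrases:} Linear probing, power of two choices, primary clustering,
coalescence, comparison principle, self-similarity.

\section{Introduction}

Linear probing stores a key in the first empty cell at or after a random initial cell of a cyclic
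table with $n$ cells. The most direct way to add choice is to give each key $d\ge2$ independent
uniform initial cells $h_1,\dots,h_d$, and to store it in the first empty cell of the sequence
\[ h_1,\dots,h_d,\quad h_1+1,\dots,h_d+1,\quad h_1+2,\dots,h_d+2,\quad\dots \pmod n . \]
For $d=2$ this is algorithm \textsc{ShortSeq} of Dalal, Devroye and Malalla \cite{DDM}, also known
as greedy two-choice linear probing \cite{ABKS}. It keeps no counters and never moves a key. This
paper determines how its cost grows as the table fills up.

\subsection{History and Motivation}

\subsubsection*{Average Performance}

At load factor $1-\eps$, an insertion takes about $1/\eps$ probes with uniform probing and, by
Knuth's analysis, about $(1+\eps^{-2})/2$ probes with linear probing \cite{Knuth}. The extra power
of $1/\eps$ is the cost of primary clustering. Filling a linear probing table completely takes
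$\Theta(n^{3/2})$ probes on average \cite{FPV}. The classical analyses use the fact that the set of
occupied cells does not depend on the order of insertion. With two choices this is false.

The simulations in \cite{DDM} show that \textsc{ShortSeq} is much faster than classical linear
probing at high load. Azarmehr, Bender, Kuszmaul and Silver \cite{ABKS} recently proved that the
gain is polynomial. For $1/\eps=n^{o(1)}$, they bound the expected insertion time by
$O(\eps^{-1-c})$ for some constant $c\in(0,1)$. They leave the precise value of $c$ open, and
conjecture from preliminary experiments that $c>1/2$. To our knowledge, no lower bound beyond
$\Omega(1/\eps)$ was known.

\subsubsection*{Worst-case Performance}

For one probe sequence and fixed $\eps$, Pittel \cite{Pittel} showed that the largest cluster has
size $\Theta(\eps^{-2}\log n)$. Chassaing and Louchard \cite{CL} related the clusters to the
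additive coalescent, and showed that a giant cluster forms when about $\sqrt n$ empty cells remain.
For \textsc{ShortSeq}, a lower bound $\Omega(\log n)$ at constant load is proved in \cite{DDM}.

\subsubsection*{Other Strategies}

More elaborate two-way rules can do better than the greedy one. The block-based rules of \cite{DDM}
have worst-case search time $O(\log\log n)$ at constant load. A non-greedy rule of \cite{ABKS} has
amortized expected insertion time $O(1/\eps)$, and evictions reduce this further. Among greedy
schemes, quadratic probing is now known to have expected insertion time $\eps^{-1-o(1)}$
\cite{HKL}. It is natural to ask whether a few interleaved linear scans can match this.

\subsection{Our Contribution}

We show that they cannot, and we find the true order of growth. For each $d\ge2$, a single number
$\gamma=\gamma_d$ takes the place of the exponent $2$ in all the classical results above. The
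expected insertion time is asymptotic to a constant times $\eps^{-\gamma}$. The largest cluster has
size $\Theta(\eps^{-\gamma}\log(n\eps^\gamma))$. A giant cluster forms when about $n^{1-1/\gamma}$
empty cells remain, and filling the table takes $\Theta(n^{2-1/\gamma})$ probes.

We have no closed form for $\gamma_d$. We characterize it by an integral equation, and prove that
\[ 1.253<\gamma_2<1.427,\qquad 1<\gamma_d\le\frac d{d-1},\qquad
   \gamma_d=1+\frac{0.5614\ldots+o(1)}{d}. \]
In particular, the insertion exponent $c=\gamma_2-1$ of \cite{ABKS} is positive but less than
$1/2$.

We start, as in \cite{CL,ABKS}, from the fact that the clusters appear in uniformly random cyclic
order. The main new step is a comparison principle for the distribution of the distance to the next
empty cell. Since the dynamics also commutes with dilations, it behaves like a travelling front on
a logarithmic scale. We can therefore adapt the barrier method of Fife and McLeod \cite{FM} and the
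squeezing idea of Chen \cite{Chen}. Exponents that are fixed only by a global consistency condition
are familiar from coagulation equations with sum kernels \cite{vDE,FL}. Our kernel depends on the
current state, and we use no results from that theory.

\subsubsection*{Paper Scope}

Section \ref{runSec} describes the dynamics and proves the comparison principle. Section
\ref{mainSec} defines $\gamma_d$ and proves the main theorem. Section \ref{valueSec} estimates
$\gamma_d$. Three technical lemmas are proved in the appendix.

Keys are inserted one at a time into an empty table, hash values are fully random, and time is
measured in probes. The integer $d\ge2$ is fixed, except in Theorem \ref{largeTher}. Constants,
including those in $O(\cdot)$ and $\Theta(\cdot)$, depend only on $d$. The letters $c$ and $C$
denote positive constants that may change from line to line. We write w.h.p.\ for ``with
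probability tending to one'', and $f*g(x)=\int_0^x f(x-y)g(y)\,\dd y$.

\section{Runs and Profiles}\label{runSec}

A \emph{run} is an empty cell together with the cluster of occupied cells, possibly empty, that
precedes it. A table with $k$ empty cells has $k$ runs, whose lengths $\ell_1,\dots,\ell_k$ sum to
$n$. Its \emph{profile} is
\[ F(x)=\frac1n\sum_{i=1}^k(\ell_i-x)_+\,,\qquad x\ge0 . \]
Let $\CC$ be the class of continuous convex functions on $[0,\infty)$ with $F(0)=1$ and
$F(\infty)=0$. Profiles belong to $\CC$. We write $f=-F'$, $g=-G'$ and so on, using right
derivatives. For $F\in\CC$, the function $f$ is a nonincreasing probability density, so
\begin{equation}\label{convex}
 xf(x)\le\min\{1-F(x),\,2F(x/2)\}.
\end{equation}
Define
\[ r_F(x)=d\int_0^xF^{d-1},\qquad H_F=r_Ff+F^d,\qquad Q(F)=H_F*f . \]
Since $\dd H_F=r_F\,\dd f$, the function $H_F$ is nonincreasing, and $H_F(0+)=1$. Hence
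$0\le Q(F)\le1$. A change of variables and Fubini's theorem give
\begin{equation}\label{scale}
 Q\bigl(F(\cdot/s)\bigr)=Q(F)(\cdot/s),\qquad \int_0^\infty Q(F)=(d+1)\int_0^\infty F^d .
\end{equation}
The value $Q(F)(x)$ depends only on $F$ on $[0,x]$. It is continuous under uniform convergence in
$\CC$, because the densities then converge almost everywhere and in $L^1$.

The uniform cyclic order used in the next proof is due to \cite{ABKS} for $d=2$.

\begin{Lem}\label{mergeLem}
Condition on the run lengths at all times up to the present, and let $F$ be the current profile.
The next insertion time $T$ satisfies $T\ge D$ and $|T-dD|\le d$, where $\prob{D>x}=F(x)^d$. If
$k\ge2$, the insertion selects run $i$ with probability $r_F(\ell_i)/n$, and merges it with a
uniformly chosen other run.
\end{Lem}
\begin{proof}
For each of the $d$ initial cells, add an independent uniform $(0,1)$ variable to its distance from
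the next empty cell. The results are independent with tail $F$. Their minimum $D$ satisfies
$1\le T-d\lfloor D\rfloor\le d$. The initial cells are exchangeable, so breaking ties by the
uniform variables does not change the law of the cell that is filled. Thus, even given the whole
table, the empty cell of run $i$ is filled with probability $d\int_0^{\ell_i}n^{-1}F^{d-1}$. That
run then merges with its successor.

Label the cells by a uniform random permutation, and name each run by its set of labels. We claim
that, given the names in all past mergers, the cyclic order of the runs is uniform. This holds
initially. The selection depends only on the lengths, so the successor of the selected run is
uniform among the others. Contracting this pair is a bijection from the cyclic orders in which it
is consecutive to the cyclic orders of the new runs. The claim follows by induction.
\end{proof}

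Let $\mathbf 1_\ell$ be the indicator of $[0,\ell)$. If the selected run has length $\ell$ and its
successor has length $\ell'$, the profile increases by
$\Delta F=n^{-1}\mathbf 1_\ell*\mathbf 1_{\ell'}\ge0$. By Lemma \ref{mergeLem},
$\E\mathbf 1_\ell=H_F$ and $\E[\mathbf 1_{\ell'}\mid\ell]=(nf-\mathbf 1_\ell)/(k-1)$. Therefore,
given the past,
\begin{equation}\label{drift}
 \E\,\Delta F=\frac1{k-1}\Bigl(Q(F)-\frac1n\E[\mathbf 1_\ell*\mathbf 1_\ell]\Bigr).
\end{equation}
This suggests the equation $\partial_tF=Q(F)$ in the time $t\approx\log(1/\eps)$.

We now compare the values of $Q$ at two functions $F$ and $G$. Put $u=F-G$ and
$\rho(y)=d\int_0^y\min(F,G)^{d-1}$. Expanding $Q(F)-Q(G)=H_F*(f-g)+(H_F-H_G)*g$ gives
\begin{equation}\label{identity}
 Q(F)(x)-Q(G)(x)=-\int_0^xJ(y)u'(y)\,\dd y+R*g(x),
\end{equation}
where
\[ J(y)=H_F(x-y)+\rho(y)g(x-y),\qquad R=(r_F-\rho)f-(r_G-\rho)g+F^d-G^d . \]
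The kernel $J$ is nonnegative and \emph{nondecreasing} on $(0,x)$. Any such kernel is a mixture of
indicators of intervals $(y,x)$. So if $v$ is absolutely continuous and $Jv'$ is integrable, then
\begin{equation}\label{layer}
 -\int_0^xJv'=J(0+)\bigl(v(0)-v(x)\bigr)+\int_{(0,x)}\bigl(v(y)-v(x)\bigr)\,\dd J(y).
\end{equation}

\begin{Lem}[Comparison principle]\label{compLem}
Let $F,G\in\CC$ and $x>0$. If $F\le G$ on $[0,x]$ and $F(x)=G(x)>0$, then $Q(F)(x)\le Q(G)(x)$,
with equality only if $F=G$ on $[0,x]$. If instead $F$ is a positive multiple of a member of $\CC$
with $F(0)<1$, then, with the same definitions of $H_F$ and $Q(F)$,
\[ Q(F)(x)+(1-F(0))H_F(x)\le Q(G)(x). \]
\end{Lem}
\begin{proof}
By (\ref{layer}), the first term on the right of (\ref{identity}) is at most $-H_F(x)(1-F(0))$.
Here $\rho=r_F$, so $R\le F^d-G^d\le0$ on $[0,x]$. Finally, $g>0$ on $(0,x)$ because $G(x)>0$.
\end{proof}

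\section{The Clustering Exponent}\label{mainSec}

A function $F(xe^{-\beta t})$ solves $\partial_tF=Q(F)$ when
\begin{equation}\label{eigen}
 \beta xf(x)=H_F*f(x),\qquad F(x)=1-\int_0^xf .
\end{equation}
In this equation we allow $F$ to become negative, and we then use $F_+$ in the definitions of $r_F$
and $H_F$. The following lemma, proved in the appendix, defines the exponent.

\begin{Lem}\label{profileLem}
For each $\beta\ge1$, equation (\ref{eigen}) has a unique solution $F_\beta$ such that $f_\beta$ is
continuous on $(0,\infty)$ and, near zero, $1-F_\beta$ is a convergent power series in
$x^{1/\beta}$ with leading term $x^{1/\beta}$. The function $f_\beta$ is positive and
nonincreasing. Let
\[ \gamma=\gamma_d:=\sup\{\beta\ge1: F_\beta\text{ has a zero}\}. \]
Then $1<\gamma<\infty$. For $\beta\ge\gamma$, the function $F_\beta$ is positive and belongs to
$\CC$. Moreover, $\Phi:=F_\gamma$ is integrable.
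\end{Lem}

We write $\phi=-\Phi'$. By the lemma and (\ref{convex}),
\begin{equation}\label{phibounds}
 Q(\Phi)=\gamma x\phi,\qquad 1-\Phi(x)\le Cx^{1/\gamma},\qquad \Phi(x)+x\phi(x)\le C/(1+x).
\end{equation}

\begin{Ther}\label{mainTher}
Run greedy $d$-way linear probing until $k=\eps n$ cells are empty. Let $T$ be the time of the next
insertion, and put $N=n\eps^{\gamma}$.
\begin{enumerate}
\item[(a)] Uniformly in $1\le k\le n$, we have $\E T=\Theta(\min\{n,\eps^{-\gamma}\})$.
\item[(b)] There is a constant $\kappa>0$ such that, if $\eps\to0$ and $N\to\infty$, then
\[ \prob{\eps^\gamma T>d\kappa x}\to\Phi(x)^d\quad(x\ge0),\qquad
   \E T\sim C_d\,\eps^{-\gamma},\quad C_d=d\kappa\int_0^\infty\Phi^d . \]
\item[(c)] If $\eps\le1/2$ and $N\to\infty$, the largest cluster has size
$\Theta(\eps^{-\gamma}\log N)$, w.h.p. If $N\to0$, it has size $(1-o(1))n$, w.h.p.
\end{enumerate}
\end{Ther}

A successful search repeats the probes made when the key was inserted. Summing (a) and (b) over the
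insertions therefore gives the following.

\begin{Cor}
If $\eps\to0$ and $N\to\infty$, the expected time to find a uniformly chosen stored key is
asymptotic to $C_d\,\eps^{1-\gamma}/(\gamma-1)$. The expected time to fill the table is
$\Theta(n^{2-1/\gamma})$.
\end{Cor}

The proof of Theorem \ref{mainTher} has three parts. We first trap every approximate solution of
$\partial_tF=Q(F)$ between dilates of $\Phi$. We then show that the random profile is an
approximate solution. Finally, we bring the two dilates together.

\subsection{Barriers}

Fix $b=1/20$, $w(x)=(1+x)^{-b}$ and $A=\gamma+2/b+2$. The next lemma is a quantitative form of the
comparison principle. Its proof is in the appendix.

\begin{Lem}\label{keyLem}
There are constants $\mu,q_0\in(0,1)$ and $C_0$ with the following property. Let $F,G\in\CC$, where
one of the two is $\Phi$. Let $x>0$, $0<q\le q_0$ and $0\le\delta\le q^Aw(x)$. Suppose that
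$F-G-qw$ is at most $\delta$ on $[0,x]$, and at least $-\delta$ at $x$. Then
\[ Q(F)(x)-Q(G)(x)\le q\bigl(C_0x\phi(x)+\gamma x|w'(x)|-3\mu w(x)\bigr). \]
\end{Lem}

We decrease $q_0$ so that $C_0q_0\le\mu$ and $16(d+1)q_0\le1$. The \emph{defect} at time $t$ of a
measurable family $(F_t)_{t_0\le t\le t_1}$ in $\CC$ is
\[ \sup_{t\le t'\le\min(t+1,t_1)}\ \Bigl\|F_{t'}-F_t-\int_t^{t'}Q(F_\tau)\,\dd\tau\Bigr\|_\infty . \]

\begin{Lem}\label{trapLem}
There is a constant $c_0>0$ with the following property. Fix a sign $\pm$ and $X>0$. Let $q$ and
$s$ be smooth positive functions on $[t_0,t_1]$ with
\[ q\le q_0,\qquad -\mu q\le q'\le q,\qquad s'/s=\gamma\pm C_0q . \]
Suppose that the defect of $(F_t)$ is at most $c_0\delta(t)^2$, where
$\delta(t)=q(t)^Aw(X/s(t))$. If
\begin{equation}\label{barrier}
 \pm\bigl(F_t(x)-\Phi(x/s(t))\bigr)\le q(t)\,w(x/s(t)),\qquad 0\le x\le X,
\end{equation}
holds at $t=t_0$, then it holds on $[t_0,t_1]$ with the right side doubled.
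\end{Lem}
\begin{proof}
Put $y=x/s(t)$, $B(t,x)=\Phi(y)\pm q(t)w(y)$ and $Y(t,x)=\pm(F_t(x)-B(t,x))$. Then
\[ \partial_tB=(\gamma\pm C_0q)\bigl(y\phi(y)\pm qy|w'(y)|\bigr)\pm q'w(y). \]
This is bounded. Since $y|w'|\le w$ and $C_0q\le\mu$, we also have
\begin{equation}\label{speed}
 \pm\bigl(\partial_tB-Q(\Phi)(y)\bigr)\ge q\bigl(C_0y\phi(y)+\gamma y|w'(y)|-2\mu w(y)\bigr).
\end{equation}
Suppose that $Y(t,\cdot)\le0$ on $[0,X]$. Let $\delta=\delta(t)$ and $h=c\delta$. If $c$ and $c_0$
are small, then during $[t,t+h]$ the function $\delta(\cdot)$ stays above $\delta/2$, and each
$Y(\cdot,x)$ stays within $\delta/4$ of $Y(t,x)$. In particular, $Y\le\delta/4\le qw(y)$ on this
interval.

If $Y(t,x)\le-\delta/4$, then $Y(t+h,x)\le0$. Otherwise, Lemma \ref{keyLem} applies throughout the
interval to $F_\tau(s(\tau)\,\cdot)$ and $\Phi$, in the order given by the sign, with tolerance
$\delta/2$. Together with (\ref{scale}) and (\ref{speed}), it gives
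$\pm(Q(F_\tau)(x)-\partial_\tau B)\le-\mu qw(y)\le-\mu\delta/2$. Hence
$Y(t+h,x)\le-\mu c\delta^2/2+c_0\delta^2\le0$, provided that $c_0\le\mu c/2$. Finitely many such
steps cover $[t_0,t_1]$.
\end{proof}

\subsection{The Random Table}

Let the insertion that starts with $k$ empty cells last for a time $1/(k-1)$, and take effect at
its end. Thus the table first has $k$ empty cells at time
\[ \tau_k=\sum_{i=k}^{n-1}\frac1i\in\Bigl[\log\frac nk,\ \log\frac nk+\frac1k\Bigr]. \]
From now on, $F_t$ is the profile at time $t$, $L_t$ is the length of the longest run, and
\[ M_t=\int_0^\infty F_t,\qquad N_t=ne^{-\gamma t}. \]
(The quantity $2M_t$ is the potential used in \cite{ABKS} for one probe sequence.) Note that
$F_t$, $L_t$ and $M_t$ are nondecreasing in $t$. At time $t$, at least $ne^{-t}\ge N_t$ cells are
empty.

\begin{Lem}\label{longLem}
Let $K\ge1$ and $\theta_0=1/(16dK)$, and let $\zeta'$ be the first time at which
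$M_t>Ke^{\gamma t}$. If $1\le v\le\theta_0N_t$, then
\[ \prob{L_{\min(t,\zeta')}>\theta_0^{-1}e^{\gamma t}(4v+\log N_t)}\le e^{-v}. \]
\end{Lem}

This is proved in the appendix. We also use the Bernstein form of an inequality of Pinelis
\cite[Theorem 3.4]{Pinelis}. Consider a martingale in a separable Hilbert space that starts at
zero. If its increments have norm at most $a$, and their conditional second moments sum to at most
$V$, then its norm ever reaches $\sigma$ with probability at most
$2\exp(-\sigma^2/(2V+2a\sigma/3))$.

\begin{Lem}\label{goodLem}
Let $\nu=1/(20A)$. There are positive constants $N_0,K,c_1,\kappa_1,\kappa_2$ such that, whenever
$N_{t_1}\ge N_0$, the following hold for all $t\in[0,t_1]$ with probability at least
$1-N_{t_1}^{-2}$.
\begin{enumerate}
\item[(i)] The defect at time $t$ is at most $N_t^{-1/4}$.
\item[(ii)] With $e_t=C(e^{-\mu t}+N_t^{-\nu})$, for $0\le x\le N_t$,
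\[ \Phi(x/\kappa_1)-e_tw(x)\le F_t(xe^{\gamma t})\le\Phi(x/\kappa_2)+e_tw(x). \]
\item[(iii)] $F_t(c_1e^{\gamma t})\ge1/2$ and $M_t\le Ke^{\gamma t}$.
\end{enumerate}
\end{Lem}
\begin{proof}
The constant $N_0$ is chosen last. Let $\lambda_t=nN_t^{-9/10}=e^{\gamma t}N_t^{1/10}$, and let
$\zeta$ be the first time at which $L_t>\lambda_t$. We prove (i)--(iii) on $[0,\min(t_1,\zeta)]$,
and then show that $\zeta>t_1$.

\emph{The defect.} Fix an integer $j\in[0,t_1]$, put $\lambda=\lambda_{j+2}$, and consider the
Hilbert norm
\[ \|v\|^2=\lambda^{-1}\|v\|_2^2+\lambda\|v'\|_2^2\ \ge\ 2\|v\|_2\|v'\|_2\ \ge\ \|v\|_\infty^2 . \]
Consider the insertions that start before $\zeta$ and whose time intervals meet $[j,j+2]$. Each
lasts $O(1/N_j)$, and together they last $O(1)$. For each of them $\ell,\ell'\le\lambda$, so
$\|\Delta F\|^2\le3\lambda\ell'/n^2$. Also, $\E\ell'\le n/(k-1)$. The centred increments therefore
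satisfy the inequality of Pinelis with $a,V=O(\lambda/n)=O(N_j^{-9/10})$. Except with probability
$2\exp(-cN_j^{1/5})$, all their partial sums have norm at most $N_j^{-1/3}$.

The last term of (\ref{drift}) contributes $O(\lambda/n)$ to the defect, and the two incomplete
insertions contribute $O(1/N_j)$. This proves (i) for $t\in[j,j+1]$. All the functions involved
vanish outside $[0,2\lambda]$. Integrating in $x$ and using (\ref{scale}), we get
\begin{equation}\label{mean}
 M_{t'}\le M_t+(d+1)\int_t^{t'}\!\!\int_0^\infty F_\tau^d\,\dd x\,\dd\tau+e^{\gamma t},
 \qquad t\le t'\le t+1 .
\end{equation}

\emph{The barriers.} Take $X=n$ and $q(t)=\frac12q_0e^{-\mu t}+N_t^{-\nu}$. We have
$F_0=(1-x)_+$, and $\Phi=o(w)$ at infinity. So (\ref{barrier}) holds at $t=0$ for the plus sign if
$s(0)$ is a large constant, and for the minus sign if $s(0)$ is a small constant. Since
$\int_0^{t_1}q=O(1)$, we have $s(t)=\Theta(e^{\gamma t})$ in both cases. Hence
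$c_0\delta(t)^2\ge cN_t^{-1/5}\ge N_t^{-1/4}$, and Lemma \ref{trapLem} applies. It gives (ii).
Because $2q\le1/(8(d+1))$, it also gives constants $c_1$ and $C_1$ with
\[ F_t(c_1e^{\gamma t})\ge1/2,\qquad (d+1)F_t(C_1e^{\gamma t})\le1/4 . \]
Thus $(d+1)\int F_t^d\le Ce^{\gamma t}+M_t/4$, and (\ref{mean}) yields
$M_{t'}\le\frac43M_t+Ce^{\gamma t}$. As $4/3<e^\gamma$, iteration gives (iii), with $K$ independent
of $N_0$.

\emph{The stopping time.} Apply Lemma \ref{longLem} at time $j+1$ with $v=N_j^{1/20}$. Except with
probability $\exp(-N_j^{1/20})$, we have $L_{\min(j+1,\zeta')}\le\lambda_j$. Suppose that none of
the exceptional events occurs, and that $\zeta\le t_1$. Then $\zeta<\zeta'$ by (iii). Taking
$j=\lfloor\zeta\rfloor$ gives $L_\zeta\le\lambda_\zeta$, a contradiction. The $N_j$ form a
geometric sequence, so the exceptional probabilities sum to less than $N_{t_1}^{-2}$.
\end{proof}

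\subsection{Convergence to the Limit Profile}

For a profile $F$, both $f$ and $H_F$ are constant between consecutive integers. So $Q(F)$ is
linear there, and $Q(F)(j)$ is a polynomial in $F(1),\dots,F(j)$. Let $n\to\infty$. By Lemma
\ref{goodLem}(i) and Gronwall's inequality for these finite systems, $F_t(x)$ converges in
probability, locally uniformly in $(t,x)$, to a deterministic solution $\bar F_t(x)$ of
$\partial_t\bar F=Q(\bar F)$. It inherits (iii), and (ii) with $e_t=Ce^{-\mu t}$. In particular,
$\bar F_t\in\CC$. Write $\Phi_\kappa=\Phi(\cdot/\kappa)$ and $\|v\|_w=\sup|v|/w$.

\begin{Lem}\label{convLem}
There is $\kappa>0$ such that $\|\bar F_t(e^{\gamma t}\,\cdot)-\Phi_\kappa\|_w\to0$ as
$t\to\infty$.
\end{Lem}
\begin{proof}
By Helly's theorem, (ii) and $\Phi=o(w)$, every sequence of times tending to infinity has a
subsequence along which $\bar F_t(e^{\gamma t}\,\cdot)$ converges in $\|\cdot\|_w$ to a member of
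$\CC$. Let $\Omega$ be the set of these limits. Choose $\kappa_-$ largest and $\kappa_+$ smallest
so that $\Phi_{\kappa_-}\le G\le\Phi_{\kappa_+}$ for all $G\in\Omega$. Suppose that
$\kappa_-<\kappa_+$, and fix $G\in\Omega$, the limit along times $t_i$.

Assume that $G(x)=\Phi_\kappa(x)$ for some $x>0$ and some $\kappa\in\{\kappa_-,\kappa_+\}$. The
solution $\bar F$ is 1-Lipschitz in time. So, along a subsequence,
$G_\tau=\lim_i\bar F_{t_i+\tau}(e^{\gamma t_i}\,\cdot)$ exists for all $|\tau|\le1$, and
$G_\tau(e^{\gamma\tau}\,\cdot)\in\Omega$. By the continuity of $Q$, we have
$\partial_\tau G_\tau=Q(G_\tau)$. The difference $G_\tau(x)-\Phi_\kappa(xe^{-\gamma\tau})$ has
constant sign and vanishes at $\tau=0$. Its derivative there is zero, which means that
$Q(G)(x)=Q(\Phi_\kappa)(x)$. By Lemma \ref{compLem}, $G=\Phi_\kappa$ on $[0,x]$.

This cannot happen for both values of $\kappa$. So $G<\Phi_{\kappa_+}$ on all of $(0,\infty)$, or
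$G>\Phi_{\kappa_-}$ on all of $(0,\infty)$. Consider the first case. As $\eta\downarrow0$,
\[ \bigl\|(G-\Phi_{\kappa_+e^{-\eta}})_+\bigr\|_w=o(\eta). \]
Indeed, the positive part vanishes on any given compact subset of $(0,\infty)$ when $\eta$ is
small. Everywhere, it is at most $(e^\eta-1)y\phi(y)$ with $y=x/\kappa_+$, and $y\phi(y)/w(y)$
tends to zero at both $0$ and $\infty$.

For small $\eta$ and large $i$, we may therefore apply Lemma \ref{trapLem} to $\bar F$ from time
$t_i$, with the plus sign, any $X$, and
\[ s(t_i)=\kappa_+e^{-\eta}e^{\gamma t_i},\qquad q(t)=\frac{\mu\eta}{2C_0}\,e^{-\mu(t-t_i)}. \]
Then $s(t)e^{-\gamma t}\to\kappa_+e^{-\eta/2}$. So every member of $\Omega$ is at most
$\Phi_{\kappa_+e^{-\eta/2}}$, contrary to the choice of $\kappa_+$. In the second case, the same
argument with the minus sign contradicts the choice of $\kappa_-$.
\end{proof}

\paragraph{Proof of Theorem \ref{mainTher}.}
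Let $t=\tau_k$. Then $e^{\gamma t}=\Theta(\eps^{-\gamma})$, and $e^{\gamma t}\sim\eps^{-\gamma}$ if
$N\to\infty$, because $k\ge N$.

(a) By Lemma \ref{mergeLem}, $\E T=\Theta(1+\E\int F_t^d)$. If $N_t\ge N_0$, Lemma
\ref{goodLem}(iii) gives
\[ ce^{\gamma t}\le\E\int F_t^d\le\E M_t\le Ke^{\gamma t}+nN_t^{-2}\le(K+1)e^{\gamma t}. \]
If $N_t<N_0\le n$, apply the lower bound at the earlier time $t_1$ with $N_{t_1}=N_0$. Since
profiles increase, $\E T\ge cn$. We always have $1\le T\le dn$, which also covers $n<N_0$.

(b) Fix a small $q_1>0$. By Lemma \ref{convLem}, there is a fixed $t_0$ such that
\[ |\bar F_{t_0}(x)-\Phi(x/s_0)|\le\tfrac12q_1w(x/s_0)\quad(x\ge0),\qquad s_0=\kappa e^{\gamma t_0}. \]
Now $F_{t_0}\to\bar F_{t_0}$ locally uniformly in probability, and w.h.p.\ both functions are at
most $Ke^{\gamma t_0}/x$. So w.h.p.\ $F_{t_0}$ satisfies the same bound with $q_1$ in place of
$q_1/2$. Apply Lemma \ref{trapLem} on $[t_0,t]$ with both signs, $X=n$, $s(t_0)=s_0$ and
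$q(\tau)=q_1e^{-\mu(\tau-t_0)}+N_\tau^{-\nu}$. Its defect condition follows from Lemma
\ref{goodLem}(i), as before. Both $q(t)$ and $\int_{t_0}^tq$ are $O(q_1)+o(1)$. Since $q_1$ is
arbitrary, $F_t(xe^{\gamma t})\to\Phi(x/\kappa)$ in probability for every $x$.

The limit law now follows from Lemma \ref{mergeLem}. On the event of Lemma \ref{goodLem}, we have
$F_t(xe^{\gamma t})^d\le\min(1,K/x)^d$, which is integrable. The complement contributes
$O(nN^{-2})=o(\eps^{-\gamma})$ to $\E T$. Dominated convergence gives the mean.

(c) The upper bound follows from Lemma \ref{goodLem}(iii) and Lemma \ref{longLem} with
$v=\log N_t$. The other two statements use the following observation. Suppose that (iii) holds at a
time $t'$, and call a run \emph{long} if it is longer than $x'=c_1e^{\gamma t'}$. Since profiles
increase, each later insertion selects each long run with probability at least
\[ p:=d\,2^{1-d}x'/n=\Theta(1/N_{t'}). \]

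For the lower bound, take $t'=\tau_{2k}$, so that $p=\Theta(1/N)$ and $kp\ge c$. Convexity gives
$M_{t'}\ge F_{t'}(x')^2/(2f_{t'}(x'))$. So w.h.p.\ there are $nf_{t'}(x')\ge c_2N$ long runs, for a
constant $c_2>0$. List the $2k$ runs in cyclic order from a random start. The positions of the long
runs form a uniform subset of their size. We can couple it so that w.h.p.\ it contains a set
obtained by keeping each position independently with probability $c_2N/(4k)$. Cut the list into
$\Omega(N)$ segments of $j=\lceil kp/8\rceil$ positions. Put a mark on one kept run in each segment
that has one.

Call a mark \emph{active} until it lies in the same run as the next mark. Distinct active marks lie
in distinct long runs. We can therefore couple the next $k$ insertions with $k$ independent draws,
each naming any given mark with probability $p$, so that the run of an active mark is selected
whenever that mark is named. A mark that is named $2j$ times has joined the mark of the next
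segment, if there is one. Using only a Poisson$(k/2)$ number of draws, we see that w.h.p.\ the
numbers of times the marks are named dominate independent Poisson$(kp/2)$ variables.

Call a segment \emph{good} if it has a mark whose Poisson variable is at least $2j$. Segments are
good independently, with probability bounded away from zero. So w.h.p.\ there are $\Omega(\log N)$
consecutive good segments. Their long runs have merged into one run of length
$\Omega(\eps^{-\gamma}\log N)$.

Finally, suppose that $N\to0$. Choose $t'$ so that $N_{t'}$ is a large fixed number $N'$. With
probability at least $1-N'^{-2}$, (iii) holds at $t'$. On this event, each later insertion selects
the longest run with probability at least $p$, and merges it with a uniform other run. An insertion
of duration $h$ thus multiplies the expected value of $n-L$ by at most $1-ph$. Since
$t-t'\to\infty$, this expected value is $o(n)$ at time $t$. As $N'$ is arbitrary, the proof is
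complete. \hfill$\square$

\begin{Rem}
An unsuccessful search may stop at the first empty cell, and then costs $T$. If it follows every
sequence to an empty cell, as in \cite{DDM}, its mean cost is $d\,\E M_t+O(1)$, which has the same
order by the proof of (a). In \cite{ABKS} the keys of a run are kept sorted by initial cell.
Sorting changes neither the occupied cells nor the total displacement, and changes the insertion
time by at most a constant factor. So the insertion exponent in that model is also $\gamma_2$.
\end{Rem}

\section{The Value of the Exponent}\label{valueSec}

\subsection{Two Choices}

\begin{Ther}\label{twoTher}
We have $1.253<\gamma_2<1.427$. For every $d\ge2$, we have $\gamma_d\le d/(d-1)$.
\end{Ther}

The comparison principle lets us bound $\gamma$ by test functions, in the way that the
Collatz--Wielandt inequalities bound the leading eigenvalue of a positive matrix.

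\begin{Lem}\label{testLem}
Let $G$ be positive, convex, integrable and continuously differentiable on $[0,\infty)$.
\begin{enumerate}
\item[(i)] If $G(0)=1$ and $Q(G)\le\beta xg$ everywhere, then $\gamma\le\beta$.
\item[(ii)] If $G(0)<1$ and $Q(G)+(1-G(0))H_G\ge\beta xg$ everywhere, then $\gamma\ge\beta$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Let $\beta'>1$ be such that $F_{\beta'}$ has a zero, and put $F=(F_{\beta'})_+\in\CC$. Since
$F$ is convex with compact support and $g$ is bounded, $F(\cdot/s)\le G$ for small $s$. Take the
largest such $s$. Since $f(0+)=\infty$ and $G>0$, the two functions touch at some $x>0$ inside the
support of $F(\cdot/s)$. Their derivatives agree there. By Lemma \ref{compLem},
$\beta'xg(x)\le Q(G)(x)\le\beta xg(x)$, so $\beta'\le\beta$.

(ii) Let $\beta'>\gamma$ and $F=F_{\beta'}\in\CC$. This function is not integrable. Otherwise, the
pair $(\beta',F)$ would have all the properties of $(\gamma,\Phi)$ used to prove Theorem
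\ref{mainTher}, and (a) would hold with two different exponents. Choose $s_0$ with
$F(1/s_0)<G(1)$, and then $X>1$ with $F(X/s_0)>G(X)$. Take the least $s>s_0$ with
$F(\cdot/s)\ge G$ on $[0,X]$, which exists because $G(0)<1$. The two functions touch at an interior
point $x$. The second part of Lemma \ref{compLem} gives $\beta xg(x)\le\beta'xg(x)$. Now let
$\beta'\downarrow\gamma$.
\end{proof}

\paragraph{Proof of Theorem \ref{twoTher}.}
For $G=e^{-x}$ we have $H_G=(de^{-x}-e^{-dx})/(d-1)$. So $Q(G)\le\frac d{d-1}xg$, which proves the
second claim.

Now let $d=2$, $z=e^{-x}$ and $G=(4z+z^4)/5$. Then
\[ g=\tfrac45(z+z^4),\qquad H_G=\tfrac1{25}(34z-16z^2+34z^4-26z^5-z^8). \]
Using $z^i*z^i=xz^i$ and $z^i*z^j=(z^i-z^j)/(j-i)$ for $i\ne j$, we find that
\[ Q(G)=\frac{34}{25}\,xg+\frac{z\,p(z)}{2625},\qquad p(z)=2+672z-3437z^3+2730z^4+33z^7 . \]
We have
\[ p(z)=(1-z)\bigl(2+674z+674z^2-2763z^3-33(z^4+z^5+z^6)\bigr)\le210(1-z), \]
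because the cubic part has maximum $203.8\ldots$ on $[0,1]$, at $z=0.377\ldots$. From
$x\ge2(1-z)/(1+z)$ we get $xg\ge\frac85z(1-z)(1-z+z^2)\ge\frac65z(1-z)$. Hence
$Q(G)\le(\frac{34}{25}+\frac1{15})xg$, and $\gamma_2\le107/75<1.427$.

For the lower bound, use $\tilde G=aG$ with $a=24/25$. Then $H_{\tilde G}=a^2H_G$ and
$Q(\tilde G)=a^3Q(G)$, so
\begin{multline*}
 Q(\tilde G)+(1-a)H_{\tilde G}-\tfrac{34}{25}a^2x\tilde g\\
 =\frac{a^2z}{21875}\bigl(1206+4816z-26306z^3+20930z^4+229z^7\bigr).
\end{multline*}
This is positive, since the arithmetic--geometric mean inequality gives
\begin{align*}
 1206+6300z^4&\ge4(1206\cdot2100^3)^{1/4}z^3>7300z^3,\\
 4816z+14630z^4&\ge3(4816\cdot7315^2)^{1/3}z^3>19050z^3 .
\end{align*}
Thus $\gamma_2\ge\frac{34}{25}a^2>1.253$. \hfill$\square$

\begin{Rem}
A rough evaluation of the power series of Lemma \ref{profileLem} suggests that
$\gamma_2\approx1.34$. This estimate is not rigorous, and it is not used anywhere.
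\end{Rem}

\subsection{Many Choices}

\begin{Ther}\label{largeTher}
As $d\to\infty$, we have $d(\gamma_d-1)\to e^{-\gamma_{\rm E}}$, where
$\gamma_{\rm E}=0.5772\ldots$ is Euler's constant.
\end{Ther}
\begin{proof}
In this proof, all constants are absolute. Put $\theta=\gamma-1\in(0,1/(d-1)]$, $r=r_\Phi$, and
\[ P=1-\Phi,\quad I=1-H_\Phi,\quad V=P-x\phi,\quad \chi=1-\Phi^d,\quad
   Z=\theta+\frac1x\int_0^xI . \]
The function $I$ increases continuously from 0 to 1. Dilate $\Phi$ so that $I(1)=\eta$, a small
constant. We first work on $(0,1]$. There $Z\le\theta+I$, $r\phi=\chi-I$, $r'\phi=\chi'$ and
$0\le(r-xr')\phi\le1$.

Equation (\ref{eigen}) reads $\gamma x\phi=P-I*\phi$, or $V=\theta x\phi+I*\phi$. By monotonicity,
$0\le I*\phi-\phi\int_0^xI\le IV$. Hence
\begin{equation}\label{PV}
 (1-I)P\le\gamma x\phi\le P,\qquad V=x\phi Z(1+O(I)).
\end{equation}
Since $\dd I=(r/x)\,\dd V$, integration by parts gives $I=rV/x+U$, where
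$U=\int_0^x(r-yr')Vy^{-2}\,\dd y$. Let $S=\theta+U+\chi Z$, so that $S(0)=\theta$. By (\ref{PV}),
$S=\theta+I+O(IZ)$, and
\[ xS'=(r-xr')V/x+x\chi'Z+\chi(\theta+I-Z)=\chi(\theta+I)+O(IZ). \]
Using (\ref{PV}) again, we obtain
\[ \frac{\dd\log S}{\dd\log P}=\gamma\bigl(1-(1-P)^d\bigr)+O(I). \]
The error term integrates to $O(\theta+I)$. Indeed, where $P\le2/d$ we use
$I\le dV\le2dP(\theta+I)$. Where $P\ge2/d$, the right side is at least $1/2$ and $I\le2S$, so
$I\,\dd P/P\le4\,\dd S$. Therefore
\begin{equation}\label{inner}
 \theta+I=\theta\exp\Bigl(\gamma\int_0^P\frac{1-(1-u)^d}{u}\,\dd u+O(\theta+I)\Bigr).
\end{equation}
The integral is at most $1+\log(1+dP)$. It equals $\log(dP)+\gamma_{\rm E}+o(1)$ when $P$ is
bounded away from zero. Also, $\theta\log d\to0$.

At $x=1$, equation (\ref{inner}) shows that $P(1)\ge c$ for large $d$. By concavity and (\ref{PV}),
$cx\le P(x)\le x^{1/4}$ on $[0,1]$, and $r(1)\le1/\phi(1)=O(1)$. Integrating (\ref{eigen}) gives
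\[ \gamma\int_0^\infty\Phi=(d+1)\int_0^\infty\Phi^d\le2r(1)+(d+1)\Phi(1)^{d-1}\int_0^\infty\Phi, \]
so $\int\Phi=O(1)$. Hence every sequence $d\to\infty$ has a subsequence along which $\phi$
converges, almost everywhere and in $L^1$, to a probability density $\varphi$, and $r(1)$ converges
to some $\varrho$. For each $x>0$, we then have $r(x)\to\varrho$ and $\Phi(x)^d\to0$. So
$H_\Phi\to\varrho\varphi$ boundedly, and $x\varphi=\varrho\,\varphi*\varphi$.

The Laplace transform satisfies $-\hat\varphi'=\varrho\hat\varphi^2$ and $\hat\varphi(0)=1$. Thus
$\varrho>0$ and $\varphi(x)=\varrho^{-1}e^{-x/\varrho}$. In particular, $I(x)$ and $P(x)$ have the
same limit $1-e^{-x/\varrho}$. For fixed $x\in(0,1)$, equation (\ref{inner}) now gives
\[ \limsup\bigl|\log(d\theta)+\gamma_{\rm E}\bigr|=O(1-e^{-x/\varrho}) \]
along the subsequence. Letting $x\to0$ completes the proof.
\end{proof}

\section*{Appendix}

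\paragraph{Proof of Lemma \ref{profileLem}.}
\emph{The solution near zero.} Put $a=1/\beta$, $z=x^a$ and $f(x)=ax^{a-1}\pi(z)$, with
$\pi(0)=1$. As functions of $z$, $F$ and $H_F$ become $\tilde F(z)=1-\int_0^z\pi$ and
\[ \tilde F(z)^d+daz\,\pi(z)\int_0^1\tilde F(zu^a)^{d-1}\dd u=:1+zB(z). \]
With $\omega=(1-u^\beta)^a$, equation (\ref{eigen}) becomes
\[ \pi(z)-\frac1z\int_0^z\pi=zS(z),\qquad S(z):=\int_0^1\omega B(z\omega)\pi(zu)\,\dd u . \]
This is equivalent to $\pi=1+zS+\int_0^zS$. Consider the functions $\pi$ that are continuous on the
complex disc $|z|\le z_0$, analytic inside it, and satisfy $|\pi-1|\le1/2$. On this set,
$\pi\mapsto S$ is bounded and Lipschitz in the supremum norm, uniformly in $\beta\ge1$ and
$z_0\le1$. For a small constant $z_0$, the contraction principle gives a unique solution, which is
continuous in $\beta$. For $\beta>1$, the resulting $f$ is positive and decreasing near zero. For
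$\beta=1$, the function $f\equiv1$ is a solution on all of $(0,\infty)$, since then $H_F\equiv1$.

\emph{Continuation.} Suppose that a positive nonincreasing solution is given on $(0,X]$. Write
(\ref{eigen}) as
\[ f(x)=a\int_0^1H_F(x(1-u))f(xu)\,\dd u . \]
Let $\eta<X$, and consider the continuous, nonnegative, nonincreasing extensions of $f$ to
$(0,X+\eta]$. For these, $H_F$ is nonincreasing with values in $[0,1]$. So the right side is again
such an extension, and it is positive. If two extensions differ by at most $\delta$, their
functions $H_F$ agree on $(0,X]$ and differ by $O(\delta)$ afterwards. Their images then differ by
$O(\delta(\eta+\int_0^\eta f))$. The map is thus a contraction for small $\eta$, uniformly for $X$
in a compact subset of $(0,\infty)$. This gives a global solution $f_\beta$.

The same estimate shows that continuous solutions extend uniquely, whether or not they are
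monotone. If $\beta_i\to\beta\ge1$, any Helly limit of $f_{\beta_i}$ solves (\ref{eigen}), is
therefore continuous, and agrees with $f_\beta$ near zero. So it is $f_\beta$. Hence $F_\beta(x)$
is continuous in $\beta$.

\emph{The critical value.} Since $f_\beta>0$, a function $F_\beta$ with a zero takes negative
values. The set of such $\beta$ is therefore open in $[1,\infty)$, and it contains 1. If
$F_\beta(X)=0$, integrating (\ref{eigen}) over $[0,X]$ gives
\begin{equation}\label{short}
 \beta\int_0^XF_\beta\le\int_0^XH_{F_\beta}=(d+1)\int_0^XF_\beta^d .
\end{equation}
So $1<\gamma\le d+1$, and $F_\beta>0$ for all $\beta\ge\gamma$. For these $\beta$ we have
$F_\beta(\infty)=0$. Otherwise $H_{F_\beta}$, and hence $xf_\beta(x)$, would be bounded away from
zero for $x\ge1$, although $f_\beta$ is integrable.

Choose $x_0$ with $(d+1)\Phi(x_0)<1/2$. If $F_\beta$ has a zero and $\beta$ is close to $\gamma$,
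then (\ref{short}) gives $\int(F_\beta)_+\le(d+1)x_0+\frac12\int(F_\beta)_+$. By Fatou's lemma,
$\int\Phi\le2(d+1)x_0$. \hfill$\square$

\paragraph{Proof of Lemma \ref{keyLem}.}
We use the notation of (\ref{identity}). On $[0,x]$ we have $u\le2qw$. Whichever of $F$ and $G$
equals $\Phi$, it follows from (\ref{phibounds}) that $F\le Cw$ and $G\ge\Phi-2q$ on $[0,x]$. Also,
$F(x)\ge G(x)$. By (\ref{convex}) and $\int_0^yw\le Cyw(y)$, we have, for $y\le x$,
\[ yf(y)\le Cw(y),\qquad \rho(y)\le r_F(y)\le Cyw(y),\qquad r_F(y)-\rho(y)\le Cqyw(y). \]
Consequently, since $d\ge2$,
\begin{equation}\label{wsq}
 \rho f\le H_F\le Cw^2,\qquad \rho|w'|\le Cw^2,\qquad R\le Cqw^2\qquad\text{on }[0,x].
\end{equation}
Any nonincreasing probability density $\psi$, such as $g$ or $|w'|$, satisfies $\psi(y)\le1/y$.
Splitting the convolution at $x/2$ and using $2b<1$, we get
\begin{equation}\label{conv}
 w^2*\psi(x)\le C\min\Bigl\{w(x)^2,\int_0^x\psi\Bigr\}.
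\end{equation}
Put $\Lambda=\min\{w(x)^2,\ 2-w(x)-\Phi(x)+q\}$. For $\psi=g$ and $\psi=|w'|$, the right side of
(\ref{conv}) is at most $C\Lambda$. In particular, $R*g(x)\le Cq\Lambda$.

The kernel $J$ may be unbounded, so we truncate it. Let $\eta=q^{\gamma+2/b}\le1/2$ and
\[ J_\eta(y)=H_F(x-y)+\rho(y)\min\{g(x-y),g(\eta x)\}. \]
This kernel is nondecreasing, and lies between $F(x)^d$ and $1+d/\eta$. Apply (\ref{layer}) to
$v=u-qw$, noting that $v(0)=-q$. Since $\delta/\eta\le q^2w(x)$, we get
\[ -\int_0^xJ_\eta v'\le-qF(x)^d+Cq^2w(x). \]
By (\ref{wsq}) and (\ref{conv}), we also have $q\int_0^xJ_\eta|w'|\le Cq\Lambda$.

The remainder $J-J_\eta$ vanishes unless $x-y<\eta x$, and $-u'\le f$. So
\[ -\int_0^x(J-J_\eta)u'\le\bigl(1-G(\eta x)\bigr)\sup_{[x/2,x]}\rho f . \]
The supremum is at most $C\Lambda$, by (\ref{wsq}) and the bound $\rho f\le d(1-F)$. If
$w(x)\ge q^2$, then $\eta x\le q^\gamma$, and (\ref{phibounds}) gives $1-G(\eta x)\le Cq$. If
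$w(x)<q^2$, then $\Lambda\le q^2w(x)$. Collecting all the terms, we obtain
\[ \frac{Q(F)(x)-Q(G)(x)}{q}\le-(\Phi(x)-2q)_+^d+C\Lambda+Cqw(x). \]
Choose $q_0$ and $x_0$ small, and $x_1\ge1$ large. For $x\le x_0$, the right side is at most
$-1/2$. For $x\ge x_1$, it is at most $bw(x)/4$, whereas $\gamma x|w'(x)|\ge bw(x)/2$. In both
ranges the claim holds with $\mu=b/12$. On $[x_0,x_1]$, the right side is bounded and $x\phi(x)$ is
bounded away from zero, so the claim holds if $C_0$ is large. \hfill$\square$

\paragraph{Proof of Lemma \ref{longLem}.}
Put $\theta=\theta_0e^{-\gamma t}$ and $z=v/(n\theta)\le1$. Give run $i$ the weight
$y_i=e^{\theta\ell_i}-1$, and let $W=\sum_i\log(1+zy_i)$. Initially, $W\le2nz\theta=2v$. Merging
runs of weights $y$ and $y'$ creates a run of weight $y+y'+yy'$. Hence
\[ e^{\Delta W}\le1+\frac1z\cdot\frac{zy}{1+zy}\cdot\frac{zy'}{1+zy'}
   \le1+\frac{\log(1+zy)\log(1+zy')}{z}. \]
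Consider an insertion that starts at time $\tau$ and has duration $h$. Since $r_F\le dM_\tau$, it
merges any given ordered pair with probability at most $dM_\tau h/n$. So, given the past,
\[ \E e^{\Delta W}\le\exp\bigl(dM_\tau h\,\theta W^2/v\bigr). \]
Stop at time $\min(t,\zeta')$, or as soon as $W>4v$. The exponents on the right then sum to at most
$16dK\theta v\int_0^te^{\gamma\tau}\dd\tau\le v$. Thus the stopped process has $\E e^W\le e^{3v}$,
and $W$ exceeds $4v$ with probability at most $e^{-v}$. If it does not, then every run satisfies
$e^{\theta\ell_i}\le1+e^{4v}/z\le N_te^{4v}$. \hfill$\square$

\end{document}
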